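# Derived equivalences of socle deformed weighted surface algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Białkowski, Erdmann, Hajduk, Skowroński and Yamagata proved that a proper socle deformation of a weighted surface algebra with at least three simple modules is not isomorphic to a weighted surface algebra. We classify these algebras up to derived equivalence, with all their continuous parameters, when all weights are at least 2. For arbitrary weights, outside one five-vertex case, we strengthen their conclusion from isomorphism to derived equivalence.

## 1. Introduction

Throughout, $K$ is algebraically closed of characteristic 2. In other characteristics the socle deformations considered here are trivial [1, Theorem 1.1].

### The algebras

Let $(Q,f)$ be a triangulation quiver with $n\ge2$ vertices. Thus $Q$ is connected, and two arrows start and two end at each vertex. Moreover $f$ permutes the arrows, $f^3=1$, and $f\xi$ starts where $\xi$ ends. Let $\bar\xi$ be the other arrow with the same source as $\xi$, and put $g\xi=\overline{f\xi}$. Then $gf^2\xi=\bar\xi=fg^{-1}\xi$.

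The arrows fixed by $f$ are the *border loops* $\alpha_i$, indexed by their vertices $i\in\mathcal B$. Let $r=|\mathcal B|$, let $\tau=(2n-r)/3$ be the number of $f$-orbits of length 3, and let $p$ be the number of $g$-orbits.

Each $g$-orbit $O$ has a length $n_O$, a weight $m_O\ge1$ and a parameter $c_O\in K^*$. We also index these by the arrows of $O$. A *$g$-path* is a path $\xi\cdot g\xi\cdot g^2\xi\cdots$. Those of lengths $n_\xi$, $m_\xi n_\xi-1$ and $m_\xi n_\xi$ are denoted $C_\xi$, $A_\xi$ and $B_\xi$.

An arrow $\xi$ is *virtual* if $m_\xi n_\xi=2$. As in [1], we require $m_\xi n_\xi$ to be at least 2, at least 3 if $\bar\xi$ is virtual, and at least 4 if $\bar\xi$ is a virtual loop.

For $b\in K^{\mathcal B}$, the algebra $\Lambda=\Lambda(Q,f,m,c,b)=KQ/I$ has the following relations.

- **(R1)** $\xi\cdot f\xi=c_{\bar\xi}A_{\bar\xi}$, with the extra summand $b_iB_{\bar\xi}$ on the right if $\xi=\alpha_i$.
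- **(R2)** $\xi\cdot f\xi\cdot gf\xi=0=g^{-1}\xi\cdot\xi\cdot f\xi$, unless $\xi$ is exceptional.

Here $\xi$ is *exceptional* if either **(E1)** $\bar\xi$ is virtual, or **(E2)** $m_{\bar\xi}=1$, $n_{\bar\xi}=3$ and $f\bar\xi$ is virtual. The weighted surface algebras are the algebras with $b=0$.

### Previous results

Theorem 1.3(i) of [1] says that, if $n\ge3$ and $b\ne0$, then $\Lambda$ is not isomorphic to a weighted surface algebra. Different nonzero $b$ are compared there only for $n=2$, and only up to isomorphism; see also [3, §4].

For $n=2$ one obtains algebras of quaternion type, whose derived classification by Holm [4] leaves the scalars undetermined. Their unordered pair of weights is an invariant [5]. Zimmermann [6] and Taillefer [7] separate zero from nonzero socle scalars in the family $Q(2\mathcal B)_1$, even up to stable equivalence of Morita type.

In the other direction, Ladkani [8] showed that mutations of triangulation quivers give derived equivalences under mild conditions. I know of no earlier result deciding derived equivalence for different nonzero border functions when the weights are at least 2.

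### New results

Put
$$a_i=b_i/c_{\alpha_i},\qquad L=\operatorname{lcm}_O m_O,\qquad \kappa=\prod_Oc_O^{L/m_O},\qquad \chi=L\Big(\tau-\sum_O\frac1{m_O}\Big).$$
Primes refer to a second algebra $\Lambda'=\Lambda(Q',f',m',c',b')$. All equivalences are $K$-linear.

**Theorem A.** *Suppose all weights of $\Lambda$ and $\Lambda'$ are at least 2. Then $\Lambda$ and $\Lambda'$ are derived equivalent if and only if both of the following hold.*

1. *$n=n'$, $r=r'$, and the multisets of weights agree.*
2. *There are a bijection $\mathcal B\to\mathcal B'$, $i\mapsto i'$, and scalars $t,\lambda_i\in K^*$ with*
$$\lambda_i^3=t,\qquad a'_{i'}=\lambda_ia_i,\qquad \kappa'=t^{\chi}\Big(\prod_i\lambda_i\Big)^{L}\kappa. \tag{$*$}$$

**Theorem B.** *Let the weights be arbitrary, $n\ge3$ and $b\neq0$. Exclude the case in which $n=5$, $p=3$ and all weights are 1. Then $\Lambda$ is not derived equivalent to any weighted surface algebra.*

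I do not obtain a full classification when some weight is 1, and I make no claim in the excluded case.

In Theorem A, the integer $M=3\chi+rL$ is positive (see §4), and $\kappa=\kappa'$ forces $t^M=1$. So for fixed $(Q,f,m,c)$, each derived class contains only finitely many border functions.

For $n=2$, $c=1$ and weights $(k,s)$, the algebra is $Q(2\mathcal B)_1^{k,s}(1,b)$ if $s\ge3$, and $Q(2\mathcal A)^k(b)$ if $s=2$. Theorem A therefore settles the derived scalar problem for these families.

**Corollary.** *For weights at least 2, the algebras of quaternion type with data $(k,s,b)$ and $(k',s',b')$ are derived equivalent if and only if $\{k,s\}=\{k',s'\}$ and $b^M=b'^M$, where $M=(4ks-3k-3s)/\gcd(k,s)$.*

The main step is to show that a tilting complex is isomorphic to its Frobenius twist, after the socle parameters are adjusted. This turns an arbitrary derived equivalence into a semilinear automorphism of $\Lambda'/\operatorname{soc}\Lambda'$, from which $(*)$ can be read off.

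Several tools have precedents. Squaring modulo commutators goes back to Brauer and Külshammer. Powers of derivations are used as invariants in [10]. Lifting to ribbon graph orders follows Gnedin and Eisele [9]. Frobenius twists are used to study socle scalars in [3].

## 2. Preliminaries

Let $J=\operatorname{rad}\Lambda$ and let $\mathfrak m$ be the arrow ideal of $KQ$. Paths and morphisms compose from left to right. Morphisms between sums of the projectives $P_j=\Lambda e_j$ are written as matrices over $\Lambda$. We use three known facts.

**(F1)** ([1, Proposition 2.3], [2, §4].) The algebra $\Lambda$ is symmetric, apart from two singular algebras with $r=0$ and some weight 1. We discard these, since being symmetric is a derived invariant. The elements $\omega_j=c_\xi B_\xi=\xi\cdot f\xi\cdot f^2\xi$, for $\xi$ starting at $j$, span the socle. The $e_j$, the $\omega_j$ and the nontrivial proper initial subpaths of the $B_\xi$ form a basis. The nonvirtual arrows give a basis of $J/J^2$.

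**(F2)** ([1, Lemma 3.5], [2, §5].) If $r>0$ or all weights are at least 2, then the relations (R1) give the second term of the minimal bimodule resolution, after virtual arrows are eliminated. Thus they generate $I$ modulo $I\mathfrak m+\mathfrak mI$.

**(F3)** ([11–13].) Let $T$ be a basic tilting complex over $\Lambda$ and $E=\operatorname{End}(T)$. Multiplication gives an isomorphism $Z(\Lambda)\to Z(E)$ taking $\operatorname{soc}\Lambda$ onto $\operatorname{soc}E$. The sum of diagonal entries gives a $Z(\Lambda)$-linear isomorphism
$$\operatorname{tr}:E/[E,E]\longrightarrow\Lambda/[\Lambda,\Lambda].$$

Write $[x]$ for a class modulo commutators. Squaring is additive on these classes and commutes with $\operatorname{tr}$. The image $[J]$ of $J$ consists of the classes killed by repeated squaring, so $\operatorname{tr}$ respects it. All $\omega_j$ have the same nonzero class $\omega$. The line $K\omega$ is the image of the socle, so $\operatorname{tr}$ respects it too.

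### Loops and relations

Every loop is fixed by $f$ or by $g$.

- For a border loop $\alpha$, write $\beta=g\alpha=\bar\alpha$, $\gamma=f\beta$ and $\sigma=f\gamma=g^{-1}\alpha$.
- For a $g$-fixed loop $\gamma$, write $(\beta,\gamma,\sigma)$ for its $f$-orbit. Then $g\beta=\sigma$ and $g\sigma=\bar\beta$.

In both situations $n_\beta\ge3$, with equality only for $n=2$. If $n=2$, the arrows are exactly $\alpha,\beta,\gamma,\sigma$, and the two conventions agree.

Border loops are not exceptional, so $\alpha_i^3=\omega_i$ and $\alpha_i^2J^2=0$. Let $\alpha_i^*(x)$ be the coefficient of $\alpha_i$ in $x$. This functional factors through the quotient algebra $K[\alpha_i]/(\alpha_i^2)$, so it kills commutators.

Put $\rho_\xi=f\xi\cdot f^2\xi+c_\xi A_{g\xi}$, with the extra summand $a_i\alpha_i^3$ if $\xi=\alpha_i$. Then $\rho_\xi\in I$. Under the hypothesis of (F2),
$$I=(\rho_\xi:\xi\in Q_1)+\mathfrak m^N\quad\text{for all large }N. \tag{1}$$
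Indeed, let $R$ be the relation (R1) at a border loop $\alpha$. Then $\rho_\alpha(1+a\alpha)=R+a^2\alpha^4$, and $\alpha^4=R\alpha^2+c_\alpha A_\beta\alpha^2(1+a\alpha)\in I\mathfrak m+\mathfrak mI$. So the $\rho_\xi$ also generate $I$ modulo $I\mathfrak m+\mathfrak mI$. Iteration gives (1).

Call a subpath $\xi\cdot f\xi$ a *corner*.

**Lemma 1.** *Every path $g^{-1}\xi\cdot\xi\cdot f\xi\cdot gf\xi$ lies in the socle. If all weights are at least 2, a product of two $g$-paths meeting in a corner is zero when one of them has length at least 3. Length 2 suffices if there are no virtual arrows.*

*Proof.* For the first assertion it suffices to show $\xi\cdot f\xi\cdot gf\xi\in KA_\xi$ for exceptional $\xi$. We ignore nonzero scalars. In case (E1), this path equals $\bar\xi\cdot f\bar\xi=A_\xi$. In case (E2), it equals $\bar\xi\cdot g\bar\xi\cdot fg\bar\xi=\bar\xi\cdot f\bar\xi=A_\xi$.

If all weights are at least 2, the only exceptional corners are $\sigma\beta=c_\gamma\gamma$ with $\gamma$ a virtual loop. For these, (R2) gives $\gamma\cdot\sigma\cdot g\sigma=0=g^{-1}\beta\cdot\beta\cdot\gamma$. ∎

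### The Cartan form

Let $\pi_O([P_j])$ be the number of arrows of $O$ starting at $j$. By (F1), the Cartan form is
$$q(v)=\sum_Om_O\,\pi_O(v)^2. \tag{2}$$
The map $\pi:\mathbb Z^n\to\mathbb Z^p$ is the unsigned incidence map of a connected graph with a closed walk of length 3. Its image is therefore the lattice of vectors with even coordinate sum. So $q$ has rank $p$, and its discriminant modulo its radical is $4\prod m_O$. Hence $n$, $p$ and $\prod m_O$ are derived invariants.

### Transfer of derivations

All derivations below vanish on the vertex idempotents.

If $\Lambda$ and $\Lambda'$ are derived equivalent, write $\Lambda'=E=\operatorname{End}(T)$. We take $T=\bigoplus T_j$ minimal, with differential $d$, so that the $e'_j$ are the projections. Put $\mathcal E=\operatorname{Hom}^\bullet(T,T)$ and $J'=\operatorname{rad}E$.

Let $w\in J$ be central, with $H^1(\mathcal E/w\mathcal E)=0$ and $H^0(\mathcal E/w\mathcal E)=E/wE$. For example, $w=0$ qualifies. Apply a derivation $D:\Lambda\to\Lambda/w\Lambda$ to matrices entrywise. Then $D(d)$ is a cocycle, so $D(d)=[d,h]$ for some $h$ of degree 0 preserving the summands $T_j$. The derivation $D+[h,-]$ kills $d$. It therefore induces a derivation
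$$D^T:E\to E/wE,\qquad\text{with}\quad \operatorname{tr}\circ D^T=D\circ\operatorname{tr}. \tag{3}$$

## 3. Squares, derivations and Theorem B

In this section, assume either that all weights are at least 2, or that $n\ge3$ and $(n,p,\prod m_O)\ne(5,3,1)$.

**Lemma 2.**

(a) *For each border loop, $[A_{\bar\alpha_i}]=0$. Hence $[\alpha_i^2]=a_i\omega$.*

(b) *If all weights are odd, $x\in J$ and $[x^2]\in K\omega$, then $[x^2]=\sum_ia_i\alpha_i^*(x)^2\omega$.*

*Proof.* (a) The cycle $A_\beta=\beta\cdots\sigma$ has length $\ell\ge3$. Put $\delta=g\beta$ and $\zeta=g^{-1}\sigma$. If $\ell\ge5$, a rotation of $A_\beta$ properly contains $\zeta\sigma\beta\delta$, and so vanishes by Lemma 1.

Suppose $\ell\le4$. Then $m_\beta=1$ and $\zeta\in\{\delta,g\delta\}$. A rotation contains $\sigma\beta\delta$, so it suffices to show that $\sigma$ is not exceptional. Note that $\bar\sigma=g\gamma$.

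In case (E1), $(\zeta,g\gamma,\delta)$ is an $f$-orbit of length 3. This contradicts $\zeta\in\{\delta,g\delta\}$.

In case (E2), put $\eta=fg\gamma$. Then $(\zeta,g\gamma,\eta)$ and $(g^2\gamma,\delta,g\eta)$ are $f$-orbits, and $g\delta=\zeta$. The $g$-orbits of $\beta,\gamma,\eta$ have lengths $5,3,2$ and weight 1. Their union is closed under $f$, so it is all of $Q_1$. This is the excluded case.

(b) Modulo commutators, $x$ is a combination of closed $g$-paths $y=\delta\cdots\xi$. Either $y$ is a power of $C_\delta$, or $f\xi=\delta$. In the latter case there are three possibilities.

- If $y$ has length at least 3, then $y^2=0$ by Lemma 1.
- If $y$ has length 2, then $\bar\xi$ is a $g$-fixed loop of odd weight. So $\xi$ is not exceptional and $y^2=0$.
- If $y$ has length 1, it is a border loop.

Thus $[x^2]$ is the asserted expression plus a combination of classes $[C_O^j]$ with $0<j<m_O$, where $C_O$ denotes any $C_\xi$ with $\xi\in O$. We show that these classes are independent modulo $K\omega$.

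On $KQ/[KQ,KQ]$, take the coefficient of the cyclic word $C_O^j$. This word contains no monomial of a defining relation, unless it is $\gamma^{m_\gamma-1}$ for a $g$-fixed loop $\gamma$. In that case, add $c_\gamma$ times the coefficient of the cyclic word $\sigma\beta$, which involves no other relation because $m_\beta n_\beta\ge4$. The resulting functionals kill $I$ and $\omega$, and are dual to the $[C_O^j]$. ∎

**Lemma 3.**

(a) *Let $w\in J$ be central and $D:\Lambda\to\Lambda/w\Lambda$ a derivation. There are scalars $\epsilon_i(D)$ such that, modulo the radical,*
$$D(x)\equiv\sum_{i\in\mathcal B}\epsilon_i(D)\alpha_i^*(x)e_i\qquad(x\in J).$$

(b) *If some weight is even, every derivation $D$ of $\Lambda$ satisfies $\epsilon_i(D^2)=a_i\epsilon_i(D)^2$.*

(c) *If some weight is even, then for each $i\in\mathcal B$ there is a derivation $D$ of $\Lambda$ with $\epsilon_i(D)=1$.*

*Proof.* (a) The derivation sends $J^2$ and all arrows other than loops into the radical. For a $g$-fixed loop $\gamma$ we have $\beta\gamma\in J^3$, whereas $\beta\notin J^2+w\Lambda$. Applying $D$ to $\beta\gamma$ shows that $D\gamma$ has no constant term.

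(b) Derivations kill classes of squares. If $m_O$ is even, then $\omega=c_O[C_O^{m_O}]$ is a square. Write $D\alpha_i\equiv\epsilon e_i+u\alpha_i \pmod{J^2}$. Then
$$0=D[\alpha_i^3]=[\alpha_i^2D\alpha_i]=(\epsilon a_i+u)\omega.$$
Hence $D^2\alpha_i$ has constant term $u\epsilon=a_i\epsilon^2$.

(c) Let $D$ be a derivation of $KQ$ and put $S=\sum_\xi D(\xi)\rho_\xi$. Let $\partial_\eta$ be the cyclic derivative, which sends a cycle to the sum of $yx$ over its factorizations $x\eta y$. We claim that
$$\partial_\eta S\equiv D(\rho_\eta)\pmod I.$$
Occurrences of $\eta$ in $D(\xi)$ contribute elements of $I$. A term $x\eta y$ of $\rho_\xi$ contributes $yD(\xi)x$. The element $\sum_\xi\xi\rho_\xi$ is invariant under rotation, so the coefficient of $x\eta y$ in $\rho_\xi$ equals that of $y\xi x$ in $\rho_\eta$. This proves the claim.

Cyclic derivatives kill commutators and squares of cycles. Let $U_0$ be the span of these and of $\mathfrak m^N$, for large $N$. By (1), $D$ descends to $\Lambda$ whenever $S\in U_0$.

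Put $\alpha=\alpha_i$. Let $U$ be spanned by $U_0$ and the elements $u\rho_\xi$, where $u$ is a path parallel to $\xi$ and $(u,\xi)\ne(e_i,\alpha)$. It suffices to prove that $\rho_\alpha=\alpha^2+a_i\alpha^3+c_\alpha A_\beta$ lies in $U$. Clearly $\alpha^2\in U$.

Since $\xi\rho_\xi\in U$, we have $c_\xi B_\xi\equiv\xi\cdot f\xi\cdot f^2\xi \pmod U$. This class is unchanged when $\xi$ is replaced by $f\xi$ or $g\xi$, so it is independent of $\xi$. It is zero because some $B_\xi$ is a square. Hence $\alpha^3\in U$.

By Lemma 2(a) and (1), $A_\beta\equiv\sum u_\xi\rho_\xi$ modulo commutators and $\mathfrak m^N$, for suitable $u_\xi$. Mapping to $K[\alpha]$ gives $u_\alpha(\alpha^2+a_i\alpha^3)\equiv0 \pmod{\alpha^N}$. So $u_\alpha$ has no constant term, and $A_\beta\in U$. ∎

**Proof of Theorem B.** Suppose $\Lambda$ is derived equivalent to $\Lambda'$, with $a_i\ne0$ and $b'=0$. The two algebras have the same $n$, $p$ and $\prod m_O$, so both lemmas apply to both algebras.

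If $\prod m_O$ is odd, Lemma 2 shows that $\omega$ is the square of an element of $[J]$, while no nonzero multiple of $\omega'$ is the square of an element of $[J']$. This contradicts (F3).

If $\prod m_O$ is even, take $D$ as in Lemma 3(c). Then $\epsilon_i(D^2)=a_i\ne0$, so $D^2$ does not preserve $[J]$. But $(D^T)^2$ preserves $J'$, by Lemma 3(a) and (b). This contradicts (3). ∎

## 4. Sufficiency in Theorem A

From now on all weights are at least 2.

### Two moves

The following are Kauer's moves; compare [8]. We check them because the exact values of the parameters matter.

Let $i$ be a vertex without a $g$-fixed loop. Below, $T_i=(P_i\xrightarrow{d}P^+)$ is a left approximation of $P_i$ by the other projectives. The term $P^+$ is in degree 0 and has two summands, with inclusions $\iota_1,\iota_2$. Since $\Lambda$ is symmetric, $T=T_i\oplus\bigoplus_{j\ne i}P_j$ is tilting [14, Theorem 2.31 and Example 2.8].

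**Flip.** Suppose $i$ has no loop. Let $(\xi_k,\eta_k,\zeta_k)$, for $k=1,2$, be the $f$-orbits with $\xi_k$ starting at $i$. For $\{k,l\}=\{1,2\}$, write $c_{\xi_l}A_{\xi_l}=\xi_lY_k$. Then
$$\xi_k\eta_k=\xi_lY_k,\qquad \eta_l\zeta_l=Y_k\zeta_k,\qquad \zeta_k\xi_k=c_{\eta_k}A_{g\eta_k}.$$
Take $d=\xi_1\iota_1+\xi_2\iota_2$. Define $\xi'_k=\iota_k$ and $\eta'_k=\zeta_k\xi_l$. Define $\zeta'_k$ on $T_i$ by $\iota_k\zeta'_k=\eta_k$ and $\iota_l\zeta'_k=Y_k$.

Replace the two old $f$-orbits by the orbits $(\eta'_k,\xi'_l,\zeta'_k)$. In the $g$-cycles, this replaces $\zeta_k\xi_l$ by $\eta'_k$, and $\eta_k$ by $\xi'_k\zeta'_k$. Both replacements are equalities of morphisms. The relations for the new orbits are therefore
$$\xi'_l\zeta'_k=Y_k,\qquad \zeta'_k\eta'_k=\zeta'_l\zeta_l\xi_l,\qquad \eta'_k\xi'_l=\zeta_k\xi_k\xi'_k.$$
The first holds by definition. The second follows from $\zeta'_1\zeta_1=\zeta'_2\zeta_2$. The two sides of the third differ by the null-homotopic map $\zeta_kd$.

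**Border move.** Suppose $i$ carries a border loop $\alpha$. Write $c_\beta A_\beta=\beta Y\sigma$ and $G=\sigma\beta=c_\gamma A_{g\gamma}$. Then
$$\beta\gamma=\alpha\beta Y,\qquad \gamma\sigma=Y\sigma\alpha,\qquad \alpha^2+a_i\alpha^3=\beta Y\sigma,\qquad \alpha^2\beta=0=YG.$$
Take $d=\beta\iota_1+\alpha\beta\iota_2$. Define $\sigma'=\iota_2$ and $\gamma'=\sigma\alpha\beta$. Define $\beta'$ on $T_i$ by $\iota_1\beta'=\gamma$ and $\iota_2\beta'=Y$. Let $\alpha'\in\operatorname{End}(T_i)$ be $\alpha$ on $P_i$, with $\iota_2\alpha'=\iota_1$ and $\iota_1\alpha'=0$.

The new $f$-orbits are $(\alpha')$ and $(\beta',\gamma',\sigma')$. In the $g$-cycles, $\sigma\alpha\beta$ becomes $\gamma'$, and $\gamma$ becomes $\sigma'\alpha'\beta'$. Again these are equalities of morphisms. The new relations are
$$\sigma'\beta'=Y,\qquad \beta'\gamma'=\alpha'\beta'G,\qquad \gamma'\sigma'=G\sigma'\alpha',\qquad \alpha'^2+a_i\alpha'^3=\beta'G\sigma'.$$
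The first two hold as chain maps. The sides of the third differ by $\sigma d$. The sides of the fourth differ by $dh+hd$, where $\iota_1h=Y\sigma$ and $\iota_2h=0$.

**Lemma 4.** *For either move, $\operatorname{End}(T)$ is the algebra $\Lambda'$ of the new quiver, with the same $m_O$, $c_O$ and $a_j$.*

*Proof.* The relations of the untouched $f$-orbits hold by substitution, and sufficiently long paths map to zero. By (1) we obtain a homomorphism $\Lambda'\to\operatorname{End}(T)$.

For $j\ne i$ it sends $\omega'_j$ to $\omega_j$. All $\omega'_j$ agree modulo commutators, so all their images have trace $\omega\ne0$. Every nonzero ideal of $\Lambda'$ contains some $\omega'_j$, so the homomorphism is injective.

The substitutions show that $\pi_O([T_i])$ is the number of new arrows of $O$ starting at $i$. By (2), $\dim\operatorname{End}(T)=q([T])=\dim\Lambda'$. ∎

**Lemma 5.** *Two triangulation quivers with the same $n,p,r$ are related by these moves. The moves can realize any prescribed bijections of $g$-orbits and of border loops.*

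*Proof.* Take an oriented triangle for each $f$-orbit of length 3, and glue sides representing the same vertex. This gives a triangulated oriented surface. Its boundary segments correspond to border loops. Its punctures and boundary components correspond to $g$-orbits. Its genus is determined by $p-n+\tau+r$. Our flips are the usual flips, and these connect all ideal triangulations of a marked surface [15].

A border move removes a boundary segment and reinserts it at the opposite corner of its triangle. Let $v$ be a marked point other than an endpoint of the segment. Thickening a simple path from the segment to $v$ gives a triangle, which extends to a triangulation. So, after flips, the segment can be moved to $v$.

We can therefore move all border loops into one chosen $g$-orbit, and then put them in any chosen cyclic order. Do this compatibly for both quivers. The resulting oriented marked surfaces are homeomorphic with their labels, so flips finish the proof. ∎

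### Rescaling

Assume the conditions of Theorem A. By Lemmas 4 and 5, we may suppose that $(Q,f,m)=(Q',f',m')$ and $i'=i$.

Choose $\mu_O$ with $\mu_O^{m_O}=tc'_O/c_O$. By $(*)$, the scalars $\prod\mu_O$ and $t^\tau\prod\lambda_i$ have the same $L$-th power. The groups of $m_O$-th roots of unity generate the group of $L$-th roots of unity. So we can arrange that $\prod\mu_O=t^\tau\prod\lambda_i$.

Now choose $\nu_\xi\in K^*$ with $\nu_{\alpha_i}=\lambda_i$, with product $t$ on each $f$-orbit of length 3, and with product $\mu_O$ on each $O$. To do so, view the non-border arrows as edges of the connected bipartite graph joining these $f$-orbits to the $g$-orbits, and solve along a spanning tree. The only obstruction is the product equation just arranged.

The substitution $\xi\mapsto\nu_\xi\xi$ sends $\rho_\xi$ to $t\nu_\xi^{-1}\rho'_\xi$. Thus $\Lambda\cong\Lambda'$, which proves sufficiency.

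### Normal form

Call $\Lambda$ *normal* if $c=1$ and one of the following holds:

- $n\ge3$ and there are no $g$-fixed loops;
- $n=2$ and $m_\gamma\ge m_\alpha$.

A normal algebra has a virtual arrow only when $n=2$ and both weights are 2.

Moves and rescaling make every $\Lambda$ normal. For $n\ge3$, a $g$-fixed loop $\gamma$ is removed by flipping at the source of $\beta$. This creates no new one, because the only orbit that can shrink retains $\eta'_1$ and $\eta'_2$. For $n=2$, the border move interchanges the weights.

In particular $2n=\sum n_O\ge2p$, and so $M=L(2n-3\sum1/m_O)>0$. Taking $\lambda_i=u$ and $t=u^3$, where $u^M\kappa=1$, rescales $c$ to 1.

The conditions of Theorem A define an equivalence relation, and moves and rescalings satisfy them. It therefore suffices to prove necessity for normal algebras. From now on $\Lambda$ and $\Lambda'$ are normal, so $a=b$ and $a'=b'$.

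## 5. Reduction to a Brauer graph algebra

### The centre

Put $x_O=\sum_{\xi\in O}C_\xi$, except that for $n=2$ we put $x_{\{\gamma\}}=\gamma+C_\alpha^{m_\alpha-1}\alpha$. By Lemma 1 and (R1), the $x_O$ and the $\alpha_i^2$ are central, and the product of any two distinct ones is zero. Moreover,
$$\sum_Ox_O^{m_O}=\sum_\xi B_\xi=0.$$

The elements
$$1,\qquad x_O^j\ (0<j<m_O),\qquad \alpha_i^2,\qquad \omega_l$$
form a basis of $Z(\Lambda)$. They are independent by (F1). To see that they span, recall that $\dim Z(\Lambda)=\dim\Lambda/[\Lambda,\Lambda]$. The latter space is spanned by the equally numerous classes $[e_l]$, $[C_O^j]$, $[\alpha_i]$ and $\omega$. Indeed, every other closed $g$-path has a zero rotation by Lemma 1, except that $[\beta\sigma]=[\gamma^{m_\gamma-1}]$ when $n=2$.

Let $\mathfrak r$ be the radical of $Z(\Lambda)/\operatorname{soc}\Lambda$. By (F3), the following are derived invariants:
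$$\dim\mathfrak r/\mathfrak r^2=p+r,\qquad \dim\mathfrak r^j/\mathfrak r^{j+1}=\#\{O:m_O>j\}\quad(j\ge2). \tag{4}$$

### An exact pair of zero divisors

Put $z=\sum x_O$ and $\hat z=\sum x_O^{m_O-1}$, so that $z\hat z=0$.

Consider $w=\sum x_O^{k_O}$ with $0<k_O<m_O$. The ideal $w\Lambda$ contains every $C_\xi^{k_\xi}\xi$. For $n\ge3$ this element is $w\xi$. For $n=2$ the additional terms are multiples of $w\alpha=C_\alpha^{k_\alpha}\alpha$. The ideal also contains $C_\xi^{k_\xi}+C_{\bar\xi}^{k_{\bar\xi}}$. Hence
$$\dim\Lambda/w\Lambda\le\sum k_On_O^2.$$

Apply this to $z$ and $\hat z$. Since $\dim\Lambda=\sum m_On_O^2$ and $z\hat z=0$, both bounds are equalities, and
$$\operatorname{ann}(z)=\hat z\Lambda,\qquad \operatorname{ann}(\hat z)=z\Lambda.$$

**Lemma 6.** *Let $\mathcal H$ be the Hom complex between two bounded complexes of finitely generated projective $\Lambda$-modules. Then $H^{>0}(\mathcal H)=0$ if and only if $H^{>0}(\mathcal H/z)=0$. In that case $H^0(\mathcal H/z)=H^0(\mathcal H)/z$.*

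*Proof.* There are exact sequences
$$0\to\mathcal H/\hat z\xrightarrow{z}\mathcal H\to\mathcal H/z\to0,\qquad 0\to\mathcal H/z\xrightarrow{\hat z}\mathcal H\to\mathcal H/\hat z\to0.$$

Suppose $H^{>0}(\mathcal H)=0$. For $j>0$ we get $H^j(\mathcal H/z)\cong H^{j+1}(\mathcal H/\hat z)$, and likewise with $z$ and $\hat z$ interchanged. By boundedness, all these groups vanish. So $H^0(\mathcal H)$ surjects onto the zeroth cohomology of both quotients, and the first sequence gives the formula.

Conversely, suppose $H^{>0}(\mathcal H/z)=0$. For $j>0$, both maps in $H^j(\mathcal H)\to H^j(\mathcal H/\hat z)\to H^j(\mathcal H)$ are onto. Their composite is the nilpotent map $z$, so $H^j(\mathcal H)=0$. ∎

Put $\bar\Lambda=\Lambda/z\Lambda$. Let $\Gamma=\widehat{KQ}/(\xi\cdot f\xi:\xi\in Q_1)$ be the completed gentle algebra. It is free of rank $\sum n_O^2$ over $K[[z_0]]$, where $z_0=\sum_\xi C_\xi$.

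The relations just found give a surjection $\Gamma/z_0\Gamma\to\bar\Lambda$ sending each arrow to itself. In the one virtual case we instead send $\sigma$ to $\sigma+\sigma\alpha$, because there $\sigma\beta=\gamma=\sigma\alpha\beta$ in $\bar\Lambda$. By dimension, the surjection is an isomorphism.

This isomorphism is defined over $\mathbb F_2$. Let $\operatorname{Fr}$ denote the map that fixes paths and squares coefficients.

**Lemma 7.** *If $X$ is a perfect $\bar\Lambda$-complex with $\operatorname{Hom}(X,X[j])=0$ for all $j>0$, then $\operatorname{Fr}(X)\simeq X$.*

*Proof.* Since $\operatorname{Hom}(X,X[2])=0$, the complex lifts to a perfect $\Gamma$-complex $\tilde X$ [16, Proposition 3.1]. Nakayama's lemma gives $\operatorname{Hom}(\tilde X,\tilde X[1])=0$.

By [17, Theorems 1.1 and 1.2], $\tilde X$ is a sum of shifted string and band complexes. All such complexes are indecomposable, and a band complex is determined by a band and an invertible Jordan block over $K$. Doubling the size of the block gives an indecomposable self-extension, which is therefore nonsplit. So no band complex occurs in $\tilde X$.

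The nonzero entries in the differential of a string complex are paths with coefficient 1. These are fixed by $\operatorname{Fr}$. ∎

### Matching the border loops

For $i\in\mathcal B$ there is a derivation $D_i:\Lambda\to\bar\Lambda$ sending $\alpha_i$ to $e_i$ and all other arrows to 0. To check this on the relations (1), note that $D_i$ kills $\alpha_i^2$ and $\alpha_i^3$. Deleting one $\alpha_i$ from a path $A_\xi$ leaves either a $g$-path of length greater than $n_\xi$, or a path properly containing $\sigma\beta$. Both vanish in $\bar\Lambda$.

Now let $\Lambda'=E=\operatorname{End}(T)$ as in §2. For a matrix $x$, let $x^i_0$ and $x^i_1$ be its scalar matrices of coefficients of $e_i$ and $\alpha_i$.

By Lemma 6, the transfer (3) applies with $w=z$. Write $D_i(d)=[d,h_i]$. The right side has radical entries because $T$ is minimal. The $e_i$-coefficient of the left side is $d_1^i$. Therefore
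$$d^i_0=d^i_1=0. \tag{5}$$

For $x\in J'$, equation (3) gives
$$\operatorname{tr}(D_i^Tx)\equiv\alpha_i^*(\operatorname{tr}x)e_i$$
modulo the radical. By (F3), the map $J'\to E/J'$ induced by $D_i^T$ therefore has rank one. By Lemma 3(a), it is a nonzero multiple of $x\mapsto\alpha_{i'}^*(x)e'_{i'}$ for a unique $i'\in\mathcal B'$. Since $\operatorname{tr}(e'_{i'})$ is an $\mathbb F_2$-combination of the $[e_l]$, we obtain
$$\operatorname{tr}(e'_{i'})=[e_i],\qquad \alpha_i^*\circ\operatorname{tr}=\lambda_i\alpha_{i'}^*\ \text{ on }J', \tag{6}$$
for some $\lambda_i\in K^*$.

In particular $i\mapsto i'$ is injective. By symmetry $r=r'$, so it is bijective. Together with (4), this proves condition 1 of Theorem A.

If $r=0$, condition 2 holds with $t=1$. Assume from now on that $r>0$.

## 6. The Frobenius twist

Call an additive map $\Phi$ *semilinear* if $\Phi(ux)=u^2\Phi(x)$ for $u\in K$. By (F3), the elements $\omega_l$ of $\Lambda$ may be viewed as a basis of $\operatorname{soc}E$.

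**Proposition 8.** *There is a semilinear bijection $\Phi:E\to E$ with the following properties.*

(i) *It fixes every $e'_j$ and every $\omega_l$.*

(ii) *$\Phi(xy)\equiv\Phi(x)\Phi(y)\pmod{\operatorname{soc}E}$, with equality if $x\in J'^2$.*

(iii) *$\alpha_i^*(\operatorname{tr}\Phi x)=\alpha_i^*(\operatorname{tr}x)^2$ for all $i\in\mathcal B$.*

*Proof.* Let $\Lambda^{(2)}$ be the algebra with border function $(b_i^2)$. Then $\operatorname{Fr}:\Lambda\to\Lambda^{(2)}$ is a semilinear ring isomorphism.

Identify the two vector spaces using the bases (F1). By Lemma 1 and its proof, the only products of basis elements that depend on $b$ are the $\alpha_i\cdot\alpha_i$. Thus matrices over $\Lambda^{(2)}$ multiply by the rule
$$x*y=xy+\sum_is_i\,x^i_1y^i_1\,\omega_i,\qquad s_i=b_i+b_i^2.$$

By (5), the same differential $d$ defines a complex $T^*$ over $\Lambda^{(2)}$, with the same Hom complex $\mathcal E$. So $\operatorname{End}(T^*)=(E,*)$.

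By Lemmas 6 and 7, the minimal complexes $\operatorname{Fr}(T_j)$ and $T_j^*$ are isomorphic modulo $z$. By Lemma 6 for $\Lambda^{(2)}$, such an isomorphism lifts to a chain map. The lift is invertible because $z$ is nilpotent.

Applying $\operatorname{Fr}$ and conjugating by these lifts gives a semilinear ring isomorphism
$$\Psi:E\to(E,*).$$
It satisfies (i). It also satisfies (iii), because the trace of a matrix over $K[\alpha_i]/(\alpha_i^2)$ is invariant under conjugation.

It remains to compare the two products on $E$. Put
$$h^i=(h_i)^i_0,\qquad v^i(x)=x^i_1+[h^i,x^i_0],\qquad u^i(x)=h^ix^i_1+v^i(x)h^i.$$
Then $v^i(x)$ is the $e_i$-coefficient of $D_i^Tx$. Define
$$\theta(x)=x+\sum_is_i\,u^i(x)\,\omega_i.$$
The added term is a chain map, since $T$ is minimal. It vanishes when $x$ is null-homotopic, by (5). It also vanishes when $x$ has socle entries or $x=e'_j$. Thus $\theta$ is a linear involution of $E$. It fixes the $e'_j$ and the $\omega_l$, and preserves $\alpha_i^*\circ\operatorname{tr}$.

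Omitting the superscript $i$, direct expansion gives
$$u(xy)+x_0u(y)+u(x)y_0=[h,x_0]y_1+v(x)[h,y_0]=x_1y_1+v(x)v(y).$$
Consequently
$$\theta(x)*\theta(y)=\theta\Big(xy+\sum_is_i\,\omega_i\,D_i^T(x)D_i^T(y)\Big).$$
The last sum is well defined because $\omega_iz=0$. It lies in $\operatorname{soc}E$, and it vanishes for $x\in J'^2$.

Take $\Phi=\theta\circ\Psi$. It induces a ring automorphism of $E/\operatorname{soc}E$, so it preserves $J'^2$. Properties (i)–(iii) follow. ∎

Equation (6) and property (iii) give
$$\Phi(\alpha'_{i'})\equiv\lambda_i\alpha'_{i'}\pmod{J'^2}. \tag{7}$$

**Proposition 9.** *There is $t\in K^*$ with $\lambda_i^3=t$ for all $i$ and $t^\chi(\prod\lambda_i)^L=1$. If $E$ has no virtual arrows, then also $\Phi(\omega'_j)=t\omega'_j$ for all $j$.*

*Proof.* We work entirely in $E$ and drop the primes. Assume first that there are no virtual arrows.

*Step 1: $\Phi\xi\equiv\nu_\xi\xi\pmod{J^2}$ for every arrow, with $\nu_\xi\in K^*$.*

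For $n=2$ there are no parallel arrows, so this is clear. For $n\ge3$, corners lie in $J^3$, and the $g$-paths of length 2 are independent modulo $J^3$. The assertion holds for a border loop.

Suppose it holds for $\xi$. Since $\Phi(\xi)\Phi(f\xi)\in J^3$, the element $\Phi(f\xi)$ has no $g\xi$-term. So the assertion holds for $f\xi$.

It holds for $\bar\xi$ automatically unless $\bar\xi$ is parallel to $\xi$. In that case $f\bar\xi=g\xi$, and invertibility forces $\Phi(g\xi)$ to have a nonzero $g\xi$-term. Then $\Phi(\bar\xi)\Phi(g\xi)\in J^3$ excludes a $\xi$-term in $\Phi(\bar\xi)$. Connectedness finishes this step.

*Step 2: the coefficient of $A_{\bar\xi}$ in $\Phi(\xi)\Phi(f\xi)$ is $\nu_\xi\nu_{f\xi}$.*

The second socle $S$ has dimension $3n$ by symmetry. By Lemma 1, it is therefore spanned by the $A_\xi$ and the $\omega_j$. It is preserved by $\Phi$. So $u=\Phi\xi$ and $v=\Phi(f\xi)$ satisfy $uv\in S$.

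We may replace $(u,v)$ by $(uw^{-1},wvw')$, where $w$ and $w'$ are units with constant term 1 in the appropriate local algebras. This changes $uv$ only in the socle. By factoring out the terms of $u$ beginning with $\xi$, and then those of $v$ beginning with $f\xi$, we can arrange that
$$u=\nu_\xi\xi+u_2,\qquad v=\nu_{f\xi}f\xi+v_2.$$
Here $u_2$ and $v_2$ are combinations of $g$-paths of length at least 2, beginning with $\bar\xi$ and $g\xi$ respectively.

By Lemma 1, all paths in $u_2v$ begin with $\bar\xi$. Hence $uv\in S$ forces $\xi v_2\in S$. The paths in $v_2$ thus have length at least $m_\xi n_\xi-2$, and $u_2v_2$ lies in the socle. Finally, the paths in $u_2\cdot f\xi$ end in $f\xi$, whereas $A_{\bar\xi}$ does not. Only the leading product contributes to $A_{\bar\xi}$, as claimed.

*Step 3: the scalar relations.*

Put $\mu_O=\prod_{\xi\in O}\nu_\xi$. Expand $\Phi(A_{\bar\xi})$ modulo the socle as a product of images of arrows. By Lemma 1, each nonleading term is zero or a longer $g$-path. Comparison with Step 2 gives
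$$\nu_\xi\nu_{f\xi}\nu_{f^2\xi}=\mu_O^{m_O},\qquad\text{where } f^2\xi\in O.$$
By connectedness, these scalars have a common value $t$. By (7), $\lambda_i^3=t$.

Multiplying all the $\nu_\xi$ gives $\prod\mu_O=t^\tau\prod\lambda_i$. Taking $L$-th powers yields $t^\chi(\prod\lambda_i)^L=1$. Finally, Proposition 8(ii) gives $\Phi(\omega_j)=\Phi(A_\xi)\Phi(g^{-1}\xi)=t\omega_j$.

*The virtual case.* Here $n=2$ and both weights are 2. Let 1 be the border vertex. The space $e_1Ee_2$ has basis
$$\beta,\qquad \alpha\beta,\qquad \beta\sigma\alpha\beta,\qquad A=\alpha\beta\sigma\alpha\beta=\beta\sigma\beta,$$
and $e_1J^6e_2=0$. Write $\Phi\beta=w_1\beta$ and $\Phi\sigma=\sigma w_2$, where $w_1,w_2\in e_1Ee_1$ are units with constant terms $\nu_\beta,\nu_\sigma$. The two expressions for $A$ give
$$\lambda_1^2\nu_\beta^2\nu_\sigma A=\Phi(A)=w_1(\nu_\beta\nu_\sigma A+y\,\beta\sigma\alpha\beta)$$
for some $y\in K$. Multiplying by $w_1^{-1}$ and comparing coefficients gives $\lambda_1^2=1$. Thus $\lambda_1=1$, and $t=1$ works. ∎

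### End of the proof of Theorem A

It remains to show that $b_i=\lambda_ib'_{i'}$. Together with Proposition 9, this is $(*)$ with $\Lambda$ and $\Lambda'$ interchanged.

*Suppose some weight is even.* Choose a derivation $D$ of $\Lambda$ with $\epsilon_i(D)=1$, by Lemma 3(c). Evaluate (3) and its second iterate at $\alpha'_{i'}$. By (6),
$$\epsilon_{i'}(D^T)=\lambda_i,\qquad \epsilon_{i'}\big((D^T)^2\big)=\lambda_i\,\epsilon_i(D^2).$$
Lemma 3(b) now gives $b'_{i'}\lambda_i^2=\lambda_ib_i$, as required.

*Suppose all weights are odd.* Then there are no virtual arrows. Write $\operatorname{tr}(\omega'_j)=u\omega$ with $u\ne0$.

The socle of $E$ is spanned by the $\omega_l$. These are fixed by $\Phi$, and as endomorphisms of $T$ they have traces in $\mathbb F_2\omega$. Semilinearity therefore gives $\operatorname{tr}\Phi(\omega'_j)=u^2\omega$. By Proposition 9 this also equals $tu\omega$. So $u=t=\lambda_i^3$.

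Put $x=\operatorname{tr}(\alpha'_{i'})$. Lemma 2(a) gives $x^2=b'_{i'}t\,\omega$. Lemma 2(b) and (6) then give $x^2=b_i\lambda_i^2\omega$. Hence $b_i=\lambda_ib'_{i'}$. ∎
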